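\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Estimates and singularity of nonlocal transport densities]
{Sharp estimates and generic singularity of nonlocal transport densities}
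\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how singular the transport densities of the Monge-Kantorovich equations with the fractional gradient constraint $|D^su|\le1$, $0<s<1$, can be inside a bounded open set of $\R^d$. For data in $L^p$, $2\le p<\infty$, the Riesz potential of order $1-s$ of the density is locally in $L^p$, which is the nonlocal form of the De Pascale-Pratelli estimate. For every $1\le p\le\infty$, the density vanishes on the sets of Hausdorff dimension less than $\max\{1,d-\gamma p'\}$, where $\gamma=\max\{1-s,\frac2p-2s\}$, and this bound is optimal. In contrast with the local case, for Baire generic data in $L^p$ or in $C(\overline\Omega)$ the density is unique and purely singular, so that no multiplier is an integrable function. For generic continuous data its dimension is exactly $d-1+s$. Uniqueness can fail if $p<1/s$. The estimates, the generic singularity and the non-uniqueness also hold for the Lagrange multipliers of fractional elastoplastic torsion. The main tool is a construction, for an arbitrary $1$-Lipschitz potential, of test functions which increase along the transport rays and obey Sobolev bounds.
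\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be open and bounded, let $\delta\ge0$ and $0<s\le1$. We study the pairs $(u,\lambda)$ such that
\begin{align}
&-D^s\cdot\big((\delta+\lambda)D^su\big)=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^d\setminus\Omega,\label{i1}\\
&|D^su|\le1,\qquad\lambda\ge0,\qquad\lambda(|D^su|-1)=0\ \text{ in }\R^d.\label{i2}
\end{align}
Here $D^su=D(I_{1-s}u)$ is the Riesz fractional gradient \cite{SS}, $I_{1-s}$ is the Riesz potential and $D^1=D$.

For $s=1$ this is the elastoplastic torsion problem if $\delta>0$ \cite{Br}, and the Monge-Kantorovich system for the potential $u$ and the transport density $\lambda$ if $\delta=0$ \cite{EG}. The central facts of the classical theory are that an integrable source has a unique transport density, which is a function \cite{Am,FM}, and that a source in $L^p$ has a density in $L^p$ \cite{DP02,DEP,DP04,Sa09}. See \cite{DS} for the Dirichlet problem under an exterior ball condition, \cite{Dw} for Lorentz spaces, and \cite{DP02,BuS} for the dimension of the density when the source is a measure.

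The constraint on $D^su$, $0<s<1$, was introduced by Rodrigues and Santos \cite{RS}. Following the approach of \cite{AS,ARS22}, Azevedo, Rodrigues and Santos \cite{ARS} solved the problem for general thresholds and degenerate operators with integrable data. Their multiplier is a charge, that is, an element of $L^\infty(\R^d)'$. This leaves the question of what remains of the classical theory: whether $\lambda$ is a function, which estimate it inherits from $f\in L^p(\Omega)$, and whether it is unique. The last point is stated as an open problem in \cite[Remark 4.3]{ARS}.

We address these questions for the Radon measure $\bl$ that $\lambda$ induces on $\Omega$. The classical $L^p$ estimate is replaced by
\begin{equation}\label{i3}
\big\|I_{1-s}(\bl|_K)\big\|_{L^p(\R^d)}\le C\big(\delta+\|f\|_{L^p(\Omega)}\big),\qquad K\subset\Omega\text{ compact},\quad 2\le p<\infty.
\end{equation}
For all $1\le p\le\infty$ we prove a Besov type estimate with a loss of $\gamma$ derivatives, from which $\bl$ vanishes on the sets of Hausdorff dimension less than $\fd$, where
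\begin{equation}\label{i4}
\gamma=\max\Big\{1-s,\ \frac2p-2s\Big\},\qquad \fd=\fd(s,p)=\max\{1,\ d-\gamma p'\},\qquad p'=\frac p{p-1}.
\end{equation}
The number $\fd$ is optimal for all $d$, $p$ and $0<s<1$. In particular, the change of regime at $p=2/(1+s)$, which is visible in $\fd$ when $d\ge4$, is a feature of the problem.

Singular densities turn out to be the rule. If $s<1$ and $\delta=0$, then for all $f$ in a residual subset of $L^p(\Omega)$, $p<\infty$, or of $C(\overline\Omega)$, the density is unique, has full support and is concentrated on a set of dimension less than $d$. For $p\ge2/(1+s)$ this dimension is exactly $\fd$, which is $d-1+s$ for continuous data. Thus the charges of \cite{ARS} cannot be replaced by functions, even for a constant threshold in a ball. A corresponding statement holds for $\delta>0$. On the other hand, we find data lying in every $L^p$, $p<1/s$, with two different bounded multipliers. So, in the class of data of \cite{ARS}, uniqueness is false in general, although $\bl$ is generically unique.

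The function $w=I_{1-s}u$ is $1$-Lipschitz, and locally $(w,\lambda)$ solves the classical system with the source $(-\Delta)^{(1-s)/2}f$, up to a smooth term. This source is a distribution of negative order. Such sources are admissible in Beckmann's problem \cite{BBD,BP}, but they have no positive and negative parts to be transported onto each other, and the arguments based on transport plans are not available. We argue by duality instead. Given $\psi\ge0$, we construct $\Phi$ with $Dw\cdot D\Phi\ge\psi$ on $\{|Dw|=1\}$. The primitive of $\psi$ along the rays would do, but it need have no regularity across them. Our $\Phi$ is assembled from tubes on which $w$ is almost affine, and it is as regular as $\psi$ in the relevant norms. The resulting estimates for distributional sources appear to be new also for $s=1$.

We only consider the constant threshold, and all our results concern the interior of $\Omega$, whose boundary is arbitrary. We do not decide whether \eqref{i3} holds for $2/(1+s)\le p<2$, where we obtain it with any order larger than $1-s$, nor whether $\bl$ is unique for every $f\in L^p(\Omega)$ when $p\ge1/s$.

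In Section \ref{s2} we fix the notion of solution and reduce the equation to a local one. Section \ref{s3} contains the construction of the test functions, and Section \ref{s4} the estimates and the dimension bound. Generic uniqueness and singularity are proved in Section \ref{s5}. In Section \ref{s6} we show that $\fd$ is optimal also for $p<2/(1+s)$ and we give the example of non-uniqueness.

\section{The functional setting}\label{s2}

We write $\alpha=1-s$, $\|\cdot\|_p$ for the norm of $L^p$ and $\Delta_hv=v(\cdot+h)-v$. Functions on $\Omega$ are extended by zero. For $s<1$ and $v\in C_c^\infty(\R^d)$, and for bounded Lipschitz $\Phi$,
\begin{equation}\label{sing}
D^sv=\mu_s\int_{\R^d}\Delta_hv\,\frac{h\,dh}{|h|^{d+s+1}},\qquad
P\Phi:=(-\Delta)^{\alpha/2}\Phi=-c_\alpha\int_{\R^d}\Delta_h\Phi\,\frac{dh}{|h|^{d+\alpha}},
\end{equation}
with constants $\mu_s,c_\alpha>0$. If $\Phi$ has compact support, then $I_\alpha P\Phi=\Phi$. For $s=1$, both $P$ and $I_\alpha$ denote the identity.

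As in \cite{ARS}, $\Lambda_0^{s,t}(\Omega)$ is the completion of $C_c^\infty(\Omega)$ for the norm $\|D^sv\|_t$, and $\Lambda^{s,\infty}_0(\Omega)$ consists of the $v\in\bigcap_{1<t<\infty}\Lambda_0^{s,t}(\Omega)$ with bounded $D^sv$. For $s=1$ the latter is the space of Lipschitz functions vanishing outside $\Omega$. Let
$$\K=\{v\in\Lambda^{s,\infty}_0(\Omega):|D^sv|\le1\text{ a.e. in }\R^d\}.$$
By \cite[Section 2]{ARS}, $\K$ is bounded in $C^{0,\beta}(\R^d)$ for $\beta<s$, and $\|D^sv\|_t$ is bounded on $\K$ for each $1\le t\le\infty$. Hence $\K$ is compact for the uniform convergence, and this convergence implies the weak convergence of $D^sv$ in $L^2$. To $u\in\K$ we always associate
$$w=I_\alpha u .$$
This function is $1$-Lipschitz, tends to zero at infinity, and satisfies $Dw=D^su$, $Pw=u$ and $|w|\le M=M(d,s,\Omega)$.

Let $f\in L^p(\Omega)$ and $\bs f\in L^p(\R^d)^d$, $1\le p\le\infty$. A \emph{solution} is a pair $(u,\lambda)\in\K\times L^\infty(\R^d)'$ such that
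\begin{subequations}\label{ml}
\begin{align}
&\langle\lambda,D^su\cdot D^sv\rangle+\delta\int D^su\cdot D^sv=\int fv+\int\bs f\cdot D^sv,\qquad\forall v\in\Lambda^{s,\infty}_0(\Omega),\label{mla}\\
&\lambda\ge0\quad\text{and}\quad\lambda(1-|D^su|)=0\quad\text{in }L^\infty(\R^d)'.\label{mlb}
\end{align}
\end{subequations}
Its \emph{transport density} is the Radon measure $\bl$ on $\Omega$ given by $\int\varphi\,d\bl=\langle\lambda,\varphi\rangle$, $\varphi\in C_c(\Omega)$. The choice $v=u$ gives
\begin{equation}\label{mass}
\bl(\Omega)\le\langle\lambda,1\rangle=\int fu+\int\bs f\cdot D^su-\delta\int|D^su|^2\le C\big(\|f\|_1+\|\bs f\|_p\big).
\end{equation}

Parts (i) and (iii) of the next proposition are versions of \cite[Theorems 4.1 and 4.2]{ARS}. In our case they have a short proof.

\begin{proposition}\label{basic}
Let $\bs f=0$.
\begin{enumerate}
\item[(i)] For every $f\in L^1(\Omega)$ there is a solution.
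\item[(ii)] If $(u_1,\lambda_1)$ and $(u_2,\lambda_2)$ are solutions for the same data, so is $(u_1,\lambda_2)$.
\item[(iii)] If $(u_n,\lambda_n)$ are solutions for data $\delta_n\to\delta$ and $f_n\to f$ in $L^1(\Omega)$, then a subsequence of $\bl_n$ converges, in the duality with $C_c(\Omega)$, to a transport density for $\delta$ and $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $u\in\K$, a charge $\lambda\ge0$ and a vector charge $\bs\Psi$ satisfy
\begin{equation}\label{cal}
|\langle\bs\Psi,\bs\xi\rangle|\le\langle\lambda,|\bs\xi|\rangle\quad\forall\bs\xi\in L^\infty(\R^d)^d,\qquad\langle\bs\Psi,D^su\rangle\ge\langle\lambda,1\rangle.
\end{equation}
Then $\langle\lambda,1-|D^su|\rangle=0$, which gives \eqref{mlb}. Since $|D^su+t\bs\xi|\le1+tD^su\cdot\bs\xi+t^2|\bs\xi|^2/2$, we also have $t\langle\bs\Psi,\bs\xi\rangle\le t\langle\lambda,D^su\cdot\bs\xi\rangle+O(t^2)$ for $t\in\R$, and so $\bs\Psi=\lambda D^su$.

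Put $F_u(v)=\int fv-\delta\int D^su\cdot D^sv$. A function $u$ minimises $\frac\delta2\int|D^su|^2-\int fu$ in $\K$ if and only if $F_u(v)\le F_u(u)$ for all $v\in\K$. Minimisers exist by compactness, and the first component of any solution is a minimiser.

(i) If $u$ is a minimiser, the form $D^sv\mapsto F_u(v)$ has norm $F_u(u)$. Let $\bs\Psi$ be a norm preserving extension to $L^\infty(\R^d)^d$. Identifying $L^\infty(\R^d)$ with the continuous functions on its spectrum, let $\lambda$ be the total variation of $\bs\Psi$. Then \eqref{cal} holds and $(u,\lambda)$ is a solution.

(ii) If $\delta>0$, then $u_1=u_2$. If $\delta=0$, then $\int fu_1=\int fu_2$, and \eqref{cal} holds for $u_1$, $\lambda_2$ and $\bs\Psi=\lambda_2D^su_2$.

(iii) By \eqref{mass}, along a subsequence $\bl_n$ converges and $u_n\to u$ uniformly. Along a subnet, $\lambda_n$ and $\lambda_nD^su_n$ have weak$^*$ limits $\lambda$ and $\bs\Psi$. Then $\langle\bs\Psi,D^sv\rangle=F_u(v)$, and $\langle\lambda,1\rangle\le F_u(u)$ by \eqref{mass} and lower semicontinuity. Hence \eqref{cal} holds.
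\end{proof}

The passage between $D^s$ and $D$ by means of $I_\alpha$, $P$ and a cut-off is a known device, see \cite{KS}. We need it in the following form.

\begin{lemma}\label{local}
Let $U\Subset\Omega$ be open and let $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$, be equal to $1$ near $\overline U$. For every solution there is $R\in C^\infty(\overline U)$, with $|R|\le C(\delta+\|f\|_1+\|\bs f\|_p)$, such that
\begin{equation}\label{loc}
\langle\lambda,Dw\cdot D\Phi\rangle+\delta\int Dw\cdot D\Phi=\int\chi f\,P\Phi+\int\bs f\cdot D\Phi+\int R\,\Phi
\end{equation}
for all Lipschitz functions $\Phi$ vanishing outside $U$.
\end{lemma}

\begin{proof}
For $s=1$ take $R=0$. For $s<1$ let $v=\chi P\Phi$. By \eqref{sing},
\begin{equation}\label{kernel}
I_\alpha v=\Phi+\mathcal R\Phi,\qquad\mathcal R\Phi=\int_Uk_y\,\Phi(y)\,dy,\qquad k_y=c_\alpha I_\alpha\big[(1-\chi)|\cdot-y|^{-d-\alpha}\big].
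\end{equation}
For $y$ near $\overline U$, the function in brackets depends smoothly on $y$ with values in $W^{2,1}\cap W^{2,\infty}$. Moreover $\|D^sg\|_t\le C\|g\|_{W^{1,t}}$ for $1\le t\le\infty$. So the $k_y$ are uniformly bounded, and $y\mapsto Dk_y$ is smooth with values in $W^{1,1}\cap W^{1,\infty}$. In particular $D^sv\in L^1\cap L^\infty$. As $v$ has compact support in $\Omega$, mollification shows that $v\in\Lambda_0^{s,\infty}(\Omega)$. Now \eqref{mla} gives \eqref{loc} with
$R(y)=\int(\bs f-\delta Dw)\cdot Dk_y-\langle\lambda,Dw\cdot Dk_y\rangle$, and the bound follows from \eqref{mass}.
\end{proof}

For a $1$-Lipschitz function $w$ we set
$$E(x,y)=|y-x|-w(y)+w(x),\qquad\bs n(x,y)=\frac{y-x}{|y-x|}.$$
Then $0\le E(x,y)\le2|y-x|$ and $E(x,z)\le E(x,y)+E(y,z)$, with equality if $y\in[x,z]$. The segments $[x,y]$ with $E(x,y)=0$ are the pieces of the transport rays. The next lemma says that no ray crosses $\Omega$ from side to side, although $w$ need not be constant on $\partial\Omega$.

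\begin{lemma}\label{nocross}
For each compact $K\subset\Omega$ there are an open set $U$, $K\subset U\Subset\Omega$, and $\eps_0\in(0,1]$ such that, for all $u\in\K$,
\begin{equation}\label{H}
E(y,x)+E(x,z)\ge2\eps_0,\qquad\forall x\in K,\quad\forall y,z\notin U.
\end{equation}
\end{lemma}

\begin{proof}
Note that $E(x,z)\ge|z-x|-2M$. If the claim is false, exhausting $\Omega$ and using the compactness of $\K$ we find $u\in\K$, $x\in K$ and $y,z\notin\Omega$ with $E(y,x)=E(x,z)=0$. Then $E(y,z)=0$ and $w(z)>w(y)$, which is absurd if $s=1$. If $s<1$, from $Pw=u$ we obtain
$$0=u(z)-u(y)=c_\alpha\int E(y+h,z+h)\,\frac{dh}{|h|^{d+\alpha}}.$$
This is impossible, because $E(y+h,z+h)$ is nonnegative and tends to $|z-y|>0$ as $|h|\to\infty$.
\end{proof}

Taking $y=z$ in \eqref{H} we see that $B(x,\eps_0)\subset U$ for $x\in K$. Moreover $K=K^+\cup K^-$, where
\begin{equation}\label{Kpm}
K^+=\{x\in K:E(x,\cdot)\ge\eps_0\text{ outside }U\},\qquad K^-=\{x\in K:E(\cdot,x)\ge\eps_0\text{ outside }U\}.
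\end{equation}

Finally, we call \emph{plan} a finite measure $\pi\ge0$ with compact support in $\{E=0\}\subset\R^d\times\R^d$. We set $\sigma_\pi(B)=\int\cH^1(B\cap[x,y])\,d\pi(x,y)$, and we denote by $m_\pi$ the second marginal of $\pi$ minus the first one. If $E(x,y)=0$ and $x\neq y$, then $Dw=\bs n(x,y)$ at every point of $[x,y]$ where $w$ is differentiable. Hence, if $\sigma_\pi$ is absolutely continuous,
\begin{equation}\label{plan}
\sigma_\pi(1-|Dw|)=0\quad\text{and}\quad\int Dw\cdot D\Phi\,d\sigma_\pi=\int\Phi\,dm_\pi\quad\text{for all Lipschitz }\Phi.
\end{equation}

\section{Test functions increasing along transport rays}\label{s3}

In this section $w$ is any $1$-Lipschitz function in $\R^d$ with $|w|\le M$, and \eqref{H} is assumed for a compact set $K$, a bounded open set $U\supset K$ and $\eps_0\in(0,1]$. The constants depend only on $d$, $M$ and $\eps_0$. Given $r>0$, we write $\psi^*(y)=\sup_{B(y,r)}\psi$ and
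$$\omega_q(\rho)=\begin{cases}\min\{1,\rho/r\}&\text{if }1\le q\le2,\\[1mm]
\min\{1,\rho/r\}^{2/q}\min\{1,\rho/r^2\}^{1-2/q}&\text{if }2\le q\le\infty.\end{cases}$$

\begin{theorem}\label{test}
There are $r_0\in(0,\frac12]$ and $C$ with the following property. Let $0<r\le r_0$ and let $\psi\ge0$ be bounded and vanish outside $K$. Then there are a Lipschitz function $\Phi$ vanishing outside $U$ and a bounded function $W\ge0$ such that
\begin{equation}\label{t1}
Dw\cdot D\Phi\ge\psi-W(1-|Dw|)\ \text{ a.e.},\qquad\int W(1-|Dw|)\le C\|\psi^*\|_1,
\end{equation}
and, for all $1\le q\le\infty$ and $h\in\R^d$,
\begin{equation}\label{t2}
\|\Phi\|_q+r^{\max\{1,2/q'\}}\|D\Phi\|_q\le C\|\psi^*\|_q,\qquad\|\Delta_h\Phi\|_q\le C\omega_q(|h|)\|\psi^*\|_q.
\end{equation}
\end{theorem}

The difference between $w$ and any other $1$-Lipschitz function is nondecreasing along the rays of $w$. The following lemma provides such a difference which is supported in a tube of width $r$ and is strictly increasing in its central part. Given $x$, a length $L$ and a unit vector $e$, we use the notation
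\begin{gather*}
\theta=\frac rL,\qquad\eps=\frac{r^2}L,\qquad y'=y-(y\cdot e)e,\\
\|y\|_x=\max\Big\{\frac{|y|}L,\frac{|y'|}r\Big\},\qquad T_x(\rho)=\{y:\|y-x\|_x<\rho\}.
\end{gather*}
If $L\ge r/\sqrt2$, then $\|y\|_x\le\sqrt2|y|/r$ and the measure of $T_x(\rho)$ is comparable to $\rho^dLr^{d-1}$.

\begin{lemma}\label{tube}
There are $\tau\in(0,\frac14]$, $r_0$ and $C$ such that, for $0<r\le r_0$, one can assign to each $x\in K$ a length $L\in[r/\sqrt2,1]$, a unit vector $e$ and a Lipschitz function $\phi$ with the following properties, where $S_x=T_x(\tau)\cup\{\phi\ne0\}$.
\begin{enumerate}
\item[(i)] The function $w-\phi$ is $1$-Lipschitz, and its gradient is $(1-\theta^2/4)e$ in $T_x(\tau)$.
\item[(ii)] $S_x\subset U\cap T_x(C)$, $|\phi|\le C\eps$ and $\int_{S_x}\big(|D\phi|^2+1-Dw\cdot e\big)\le C\eps r^{d-1}$.
\item[(iii)] If the length assigned to $\tilde x\in K$ lies in $[L/2,2L]$ and $S_x\cap T_{\tilde x}(\tau)\ne\emptyset$, then
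$C^{-1}\|\cdot\|_x\le\|\cdot\|_{\tilde x}\le C\|\cdot\|_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x=0$, $w(0)=0$ and $r_0\le\eps_0$, and we omit the index $x$.

\emph{Step 1: the tube.} The function
$$G(\ell)=\min_{|y|=\ell}E(0,y)+\min_{|y|=\ell}E(y,0)$$
is continuous and $G(\ell)\le2\ell$. If $\eps_0G(\eps_0)\ge r^2$ (the \emph{short case}), choose $L\le\eps_0$ with $LG(L)=r^2$. Otherwise (the \emph{long case}), let $L=\eps_0$. In both cases $L\ge r/\sqrt2$ and $G(L)\le\eps$, with $G(L)=\eps$ in the short case. Let $x^+$ and $x^-$ attain the first and the second minimum in $G(L)$, and set $e=x^+/L$.

For vectors $X,Y\neq0$ we have $(|X|+|Y|)^2-|X+Y|^2=|X||Y|\big|\frac X{|X|}-\frac Y{|Y|}\big|^2$. Together with $E(y_1,y_3)\ge0$, this gives
\begin{equation}\label{angle}
\min\{|y_2-y_1|,|y_3-y_2|\}\,|\bs n(y_1,y_2)-\bs n(y_2,y_3)|^2\le4\big(E(y_1,y_2)+E(y_2,y_3)\big).
\end{equation}
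Applied to $x^-,0,x^+$, it yields $|x^-+Le|\le2r$. We also note that, for any unit vector $\bs n$,
\begin{equation}\label{scalar}
|(\bs n-e)\cdot z|\le\tfrac12|\bs n-e|^2|z\cdot e|+|\bs n-e||z'|\le\|z\|\big(L|\bs n-e|^2+\eps\big).
\end{equation}

Let $\|z\|\le\frac12$. Then $|z-x^\pm|\ge L/2$, and $\bs n(z,x^+)$ and $\bs n(x^-,z)$ differ from $e$ by at most $C\theta$. Using \eqref{scalar} with these two vectors,
$$|x^+-z|\le L-\bs n(z,x^+)\cdot z\le L-z\cdot e+C\eps,\qquad|z-x^-|\le L+z\cdot e+C\eps.$$
Since $w(x^+)\ge L-\eps$ and $w(x^-)\le-L+\eps$, we get $E(z,x^+)\le w(z)-z\cdot e+C\eps$ and $E(x^-,z)\le z\cdot e-w(z)+C\eps$. As $E\ge0$, it follows that
\begin{equation}\label{flat}
|w(z)-z\cdot e|+E(z,x^+)+E(x^-,z)\le C\eps,\qquad\|z\|\le\tfrac12.
\end{equation}
Applying \eqref{angle} to $x^-,z,y$ and to $y,z,x^+$, we deduce that, for $\|z\|\le\frac12$ and $y\ne z$,
\begin{equation}\label{cone}
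\begin{aligned}
\min\{L,|y-z|\}\,|\bs n(z,y)-e|^2&\le C\big(\eps+E(z,y)\big),\\
\min\{L,|y-z|\}\,|\bs n(y,z)-e|^2&\le C\big(\eps+E(y,z)\big).
\end{aligned}
\end{equation}

\emph{Step 2: the function $\phi$.} Let $v(z)=c+(1-\theta^2/4)\,z\cdot e$, where $c$, with $|c|\le C\eps$, is chosen below. Set
$$v^+(y)=\min_{\|z\|\le\tau}\big(v(z)+|y-z|\big),\qquad v^-(y)=\max_{\|z\|\le\tau}\big(v(z)-|y-z|\big),$$
$\widetilde w=\max\{v^-,\min\{w,v^+\}\}$ and $\phi=w-\widetilde w$. The functions $v^-\le v^+$ are $1$-Lipschitz and equal to $v$ in $T(\tau)$, so (i) holds. Moreover
\begin{equation}\label{phi}
\begin{aligned}
(w-v^+)(y)&=\max_{\|z\|\le\tau}\big(w(z)-v(z)-E(z,y)\big),\\
(v^--w)(y)&=\max_{\|z\|\le\tau}\big(v(z)-w(z)-E(y,z)\big).
\end{aligned}
\end{equation}
By \eqref{flat}, $|w(z)-v(z)|\le C\eps$ for $\|z\|\le\tau$. Hence $|\phi|\le C\eps$. Also, if $\phi(y)>0$ (respectively $\phi(y)<0$), there is $z$ with $\|z\|\le\tau$ and $E(z,y)\le C\eps$ (respectively $E(y,z)\le C\eps$). We now choose $c$, $\tau$ and $r_0$ so that
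\begin{equation}\label{support}
\{\phi\ne0\}\subset U\cap B(0,CL).
\end{equation}

In the short case take $c=\frac12\big(E(x^-,0)-E(0,x^+)\big)$. Then $|c|\le\eps/2$ and, for $|y|=L$,
$$E(0,y)+c\ge\tfrac\eps2,\qquad E(y,0)-c\ge\tfrac\eps2.$$
In particular $\eps+E(0,y)\le4(E(0,y)+c)$. For $\|z\|\le\tau$ we have $|y-z|\ge L-\bs n(0,y)\cdot z$. So, by \eqref{scalar} and by \eqref{cone} at the origin,
\begin{align*}
w(y)-v(z)-|y-z|&\le-E(0,y)-c+(\bs n(0,y)-e)\cdot z+\tfrac14\theta^2z\cdot e\\
&\le-(E(0,y)+c)+C\tau\big(\eps+E(0,y)\big).
\end{align*}
Here $C$ does not depend on $\tau$, and we fix $\tau$ so small that the right-hand side is negative. Thus $w(z)-v(z)-E(z,y)<0$ for $|y|=L$. The same holds for $|y|\ge L$, because $E(z,\cdot)$ is nondecreasing along the half-lines from $z$. Symmetrically, $v(z)-w(z)-E(y,z)<0$ for $|y|\ge L$. By \eqref{phi}, $\phi$ vanishes outside $B(0,L)\subset U$.

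In the long case suppose that $0\in K^+$, see \eqref{Kpm}. Take $c=-C\eps$ so that $v(z)\le w(z)$ for $\|z\|\le\tau$. Then $\phi\ge0$ by \eqref{phi}. If $\phi(y)>0$, with $z$ as above and $r_0$ small,
$$E(0,y)\le E(0,z)+E(z,y)\le2\tau\eps_0+Cr^2/\eps_0<\eps_0.$$
Hence $y\in U$ and $|y|\le2M+\eps_0\le CL$. If $0\in K^-\setminus K^+$, we take $c=C\eps$ and argue symmetrically. This proves \eqref{support}, and so $S\subset U$.

\emph{Step 3: proof of {\rm(ii)}.} Let $y\in S$. There is $z$ with $\|z\|\le\tau$, $|y-z|\le CL$, and either $E(z,y)\le C\eps$ or $E(y,z)\le C\eps$; for $y\in T(\tau)$ we take $z=y$. The two cases are symmetric and we treat the first one. By \eqref{cone}, $|y-z||\bs n(z,y)-e|^2\le C\eps$ if $y\neq z$. Therefore
\begin{equation}\label{yz}
0\le|y-z|-(y-z)\cdot e\le C\eps,\qquad\big|y-z-|y-z|e\big|\le Cr.
\end{equation}
It follows that $\|y\|\le C$. By \eqref{flat} and $w(y)=w(z)+|y-z|-E(z,y)$, we also get $|w(y)-y\cdot e|\le C\eps$, and hence $|\widetilde w(y)-y\cdot e|\le C\eps$.

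The functions $y\cdot e-w(y)$ and $y\cdot e-\widetilde w(y)$ are nondecreasing on each line parallel to $e$, and are bounded by $C\eps$ in $S$. Integrating along these lines,
$$\int_S(1-Dw\cdot e)+\int_S(1-D\widetilde w\cdot e)\le C\eps r^{d-1}.$$
Since $|X-e|^2\le2(1-X\cdot e)$ for $|X|\le1$, this proves (ii).

\emph{Step 4: proof of {\rm(iii)}.} It suffices to show that the vector $\tilde e$ assigned to $\tilde x$ satisfies $|e-\tilde e|\le C\theta$, and for this we may assume that $\theta$ is small. Let $y\in S\cap T_{\tilde x}(\tau)$, and suppose again that $E(z,y)\le C\eps$. Then $E(x^-,y)\le C\eps$ by \eqref{flat}. By \eqref{yz}, $|y-x^--\ell e|\le Cr$ for some $\ell\ge L/2$. Thus $|y-x^-|\ge L/4$ and $|\bs n(x^-,y)-e|\le C\theta$. On the other hand, the second inequality in \eqref{cone}, written for the tube of $\tilde x$ at its point $y$, gives $|\bs n(x^-,y)-\tilde e|\le C\theta$. In the case $E(y,z)\le C\eps$ we use $x^+$ and the first inequality.
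\end{proof}

Property (iii) plays the role of the engulfing property of the sections of a convex function in \cite{CG}. It only concerns the central parts of the tubes. The sets $S_x$ may overlap heavily near the points where rays focus, and for this reason we shall combine the functions by maxima rather than by sums.

\begin{proof}[Proof of Theorem \ref{test}]
\emph{Step 1: covering.} Partition $\R^d$ into a grid of cubes of diameter $\tau r/8$, and choose a point $x_Q\in Q\cap K$ in each cube $Q$ that meets $K$. We say that $Q$ and $x_Q$ are of class $k\ge0$ if the length assigned to $x_Q$ lies in $(2^{-k-1},2^{-k}]$. Let $\psi_k$ be equal to $\psi$ on the cubes of class $k$ and to zero elsewhere. Then
\begin{equation}\label{classes}
\psi=\sum_k\psi_k,\qquad\psi_k^*\le\psi^*,\qquad\sum_k\psi_k^*\le C\psi^*.
\end{equation}

Fix $k$ and a small constant $\tau'\le\tau$. Among the points of class $k$ choose a maximal family $\{x_j\}$ with disjoint tubes $T_j(\tau')$; the index $j$ refers to the objects assigned to $x_j$. For each $x_Q$ of class $k$, the tube $T_{x_Q}(\tau')$ meets some $T_j(\tau')$, so $\|x_Q-x_j\|_{x_j}\le C\tau'$ by Lemma \ref{tube}(iii). Fixing $\tau'$ small enough, every cube of class $k$ is contained in some $T_j(\tau/2)$.

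Call $i\ne j$ neighbours if $S_i\cap T_j(\tau)\ne\emptyset$ or $S_j\cap T_i(\tau)\ne\emptyset$. In this case $T_i(\tau')\subset T_j(C)$ by Lemma \ref{tube}(ii) and (iii). Comparing volumes, each index has at most $C$ neighbours. So the indices of class $k$ can be divided into at most $C+1$ groups $J$, none of which contains two neighbours.

\emph{Step 2: one tube.} Fix $j$ of class $k$, assume $x_j=0$ and put $\varrho=\tau r/8$. Define
$$a(t)=\sup\{\psi_k(z):z\in T_j(\tau/2),\ |z\cdot e-t|<\varrho\},\qquad A_j=\int_\R a,\qquad V_j=Lr^{d-1},$$
with $\sup\emptyset=0$. Then $a\le A_j/(2\varrho)$. If $a(y\cdot e)>0$ and $|y'|<\varrho$, then $y\in T_j(\tau)$ and $a(y\cdot e)\le\psi_k^*(y)$. By H\"older's inequality,
\begin{equation}\label{Aj}
A_jV_j^{1/q}\le CL\,\|\psi_k^*\|_{L^q(T_j(\tau))},\qquad1\le q\le\infty.
\end{equation}
Let
$$\eta(y)=b(y)\int_{-\infty}^{y\cdot e}a(t)\,dt,\qquad b(y)=\min\big\{1,(2-2\|y\|_{x_j}/\tau)_+\big\}.$$
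Since $|Db|\le C/r$ and $|Db\cdot e|\le C/L$, we have $|D\eta|\le CA_j/r$ and $D\eta\cdot e\ge\psi_k\mathbf 1_{T_j(\tau/2)}-CA_j/L$. Put $g=1-Dw\cdot e$, so that $|Dw-e|^2\le2g$. As $1/L=\theta^2/\eps$ and $1/r=\theta/\eps$, we obtain
$$Dw\cdot D\eta\ge\psi_k\mathbf 1_{T_j(\tau/2)}-C_1\frac{A_j}\eps(\theta^2+g)\mathbf 1_{T_j(\tau)}.$$
By Lemma \ref{tube}(i), $Dw\cdot D\phi\ge-(1-|Dw|)$ a.e. in $\R^d$, while in $T_j(\tau)$
$$Dw\cdot D\phi=|Dw|^2-1+\tfrac14\theta^2+(1-\tfrac14\theta^2)g\ge\tfrac14(\theta^2+g)-2(1-|Dw|).$$
Consequently $\Phi_j=\eta+4C_1A_j\phi/\eps$ and $W_j=8C_1A_j\mathbf 1_{S_j}/\eps$ satisfy
\begin{equation}\label{one}
Dw\cdot D\Phi_j\ge\psi_k\mathbf 1_{T_j(\tau/2)}-W_j(1-|Dw|),\qquad\int W_j(1-|Dw|)\le CA_jr^{d-1}\le C\int_{T_j(\tau)}\psi_k^*,
\end{equation}
where we used $1-|Dw|\le g$, Lemma \ref{tube}(ii) and \eqref{Aj}. The function $\Phi_j$ vanishes outside $S_j$, whose measure is at most $CV_j$, and
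$$\|\Phi_j\|_\infty\le CA_j,\qquad\|D\Phi_j\|_2\le CA_jV_j^{1/2}r^{-1},\qquad\|D\Phi_j\|_\infty\le CA_jr^{-2}.$$
By H\"older's inequality for $q\le2$, and by interpolation between $L^2$ and $L^\infty$ for $q\ge2$, $\Phi_j$ satisfies \eqref{t2} with $A_jV_j^{1/q}$ in place of $\|\psi^*\|_q$.

\emph{Step 3: conclusion.} For each group $J$ of class $k$, set
$$\Phi_J=\max_{j\in J}(\Phi_j)_+-\max_{j\in J}(\Phi_j)_-.$$
The tubes $T_j(\tau)$, $j\in J$, are disjoint, and $\Phi_J=\Phi_j$ in $T_j(\tau)$. At almost every point, $D\Phi_J$ is the sum of at most two of the $D\Phi_j$, with different indices. Therefore
$$Dw\cdot D\Phi_J\ge\sum_{j\in J}\big(\psi_k\mathbf 1_{T_j(\tau/2)}-W_j(1-|Dw|)\big).$$
We also have $|\Delta_h\Phi_J|\le2\max_{j\in J}|\Delta_h\Phi_j|$, and likewise for $|\Phi_J|$ and $|D\Phi_J|$. Bounding the maximum by the $\ell^q$ norm and using \eqref{Aj}, we see that $\Phi_J$ satisfies \eqref{t2} with the constant $C2^{-k}$. Let $\Phi$ be the finite sum of all the $\Phi_J$, over all groups and classes, and $W$ the sum of all the $W_j$. Then \eqref{t2} holds, and \eqref{t1} follows from \eqref{one} and \eqref{classes}.
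\end{proof}

\section{Estimates and dimension of transport densities}\label{s4}

For a finite measure $\nu$ we write $\nu_r(x)=r^{-d}\nu(B(x,r))$. Recall the exponents $\gamma$ and $\fd$ from \eqref{i4}.

\begin{theorem}\label{main}
Let $0<s\le1$, $\delta\ge0$, $1\le p\le\infty$, $f\in L^p(\Omega)$ and $\bs f\in L^p(\R^d)^d$. Let $(u,\lambda)$ be any solution of \eqref{ml}, and let $\nu$ be the restriction of $\bl$ to a compact set $K_0\subset\Omega$. Then, for $0<r\le\frac12$,
\begin{equation}\label{est1}
\|\nu_r\|_p\le C\big(\delta+r^{-\gamma}\|f\|_p+r^{-\max\{1,2/p\}}\|\bs f\|_p\big),
\end{equation}
where $r^{-\gamma}$ is to be multiplied by $|\log r|$ if $s<1$ and $p=2/(1+s)$. If $\bs f=0$, $s<1$ and $2\le p<\infty$, then also
\begin{equation}\label{est2}
\|I_{1-s}\nu\|_p\le C\big(\delta+\|f\|_p\big).
\end{equation}
The constants depend only on $d$, $s$, $p$, $\Omega$ and $K_0$.
\end{theorem}

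\begin{proof}
It suffices to treat $\nu=\zeta\bl$, where $\zeta\in C_c(\Omega)$ and $0\le\zeta\le1$. Let $K=\supp\zeta$, take $U$ from Lemma \ref{nocross} and $\chi$ as in Lemma \ref{local}, and put $q=p'$. Since
\begin{equation}\label{trivial}
\|\nu_r\|_p\le Cr^{-d/q}\nu(\R^d),\qquad r>0,
\end{equation}
by \eqref{mass} we may assume $r\le r_0$. For $0\le g\in L^q(\R^d)$, the function $\psi(y)=\zeta(y)r^{-d}\int_{B(y,r)}g$ is continuous, $\int g\,\nu_r=\langle\lambda,\psi\rangle$, and $\|\psi^*\|_1+\|\psi^*\|_q\le C\|g\|_q$. Let $\Phi$ be given by Theorem \ref{test}. By \eqref{t1} and \eqref{mlb},
$$\langle\lambda,\psi\rangle\le\langle\lambda,Dw\cdot D\Phi\rangle,\qquad\int Dw\cdot D\Phi\ge-C\|g\|_q.$$
Hence Lemma \ref{local} and \eqref{t2} give
\begin{equation}\label{dual}
\int g\,\nu_r\le\int\chi f\,P\Phi+C\big(\delta+\|f\|_1+r^{-\max\{1,2/p\}}\|\bs f\|_p\big)\|g\|_q.
\end{equation}
If $s=1$, then $\|P\Phi\|_q\le C\|g\|_q$. If $s<1$, by \eqref{sing} and \eqref{t2},
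$$\|P\Phi\|_q\le C\|g\|_q\int_0^\infty\omega_q(\rho)\frac{d\rho}{\rho^{1+\alpha}}\le C\|g\|_q\begin{cases}r^{-\alpha}&\text{if }\alpha q<2,\\r^{-\alpha}|\log r|&\text{if }\alpha q=2,\\r^{2/q-2\alpha}&\text{if }\alpha q>2,\end{cases}$$
as one sees by splitting the integral at $r^2$ and $r$. Since $\alpha q<2$ means $p>2/(1+s)$, and $2\alpha-2/q=2/p-2s$, this proves \eqref{est1}.

To prove \eqref{est2}, take finitely many $g_k\ge0$, with $2^{-k}\le r_0$ and $\sum_k\|g_k\|_q^q\le1$. Let $\Phi_k$ correspond to $g_k$ and $r=2^{-k}$, and put $\Phi=\sum_k2^{-k\alpha}\Phi_k$. Then $\|\Phi\|_q\le C$ and, as $q\le2$, for $n\in\mathbb Z$ and $|h|\le2^{-n}$,
$$2^{n\alpha}\|\Delta_h\Phi\|_q\le C\sum_k\min\{2^{(n-k)\alpha},2^{(k-n)s}\}\|g_k\|_q.$$
By Young's inequality for sequences, $\int\|\Delta_h\Phi\|_q^q|h|^{-d-\alpha q}dh\le C$. For $1<q\le2$ the Sobolev-Slobodeckij space $W^{\alpha,q}(\R^d)$ is embedded in the Bessel potential space with the same indices \cite[Chapter V, Theorem 5]{St}. So $\|P\Phi\|_q\le C$. Summing the inequalities \eqref{dual} with the weights $2^{-k\alpha}$, we get by duality
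$$\sum_k2^{-k\alpha p}\|\nu_{2^{-k}}\|_p^p\le C(\delta+\|f\|_p)^p.$$
By \eqref{trivial} and $\alpha<d/q$, the sum may be extended to all $k\in\mathbb Z$. It then controls $\|\sup_{r>0}r^\alpha\nu_r\|_p^p$. We conclude by the Muckenhoupt-Wheeden inequality $\|I_\alpha\nu\|_p\le C\|\sup_{r>0}r^\alpha\nu_r\|_p$, valid for positive measures and $1<p<\infty$ \cite[Theorem 3.6.1]{AH}.
\end{proof}

\begin{corollary}\label{dim}
Let $0<s<1$, $\delta\ge0$, $\bs f=0$ and $f\in L^p(\Omega)$, $1\le p\le\infty$. Every transport density vanishes on the Borel sets of Hausdorff dimension less than $\fd(s,p)$. If $p=\infty$, then $\bl(B(x,r))\le C(\delta+\|f\|_\infty)r^{d-1+s}$ for small $r$, locally uniformly in $x\in\Omega$.
\end{corollary}

\begin{proof}
The last assertion is \eqref{est1}. For the first one it suffices to consider a compact set $N\subset\Omega$. Let $\nu=\bl|_N$.

Suppose that $\dim N<\beta<d-\gamma p'$. For any $k_0$ we can cover $N$ by balls of radii $2^{-k}$, $k\ge k_0$, with at most $2^{k\beta}$ balls of each radius $r=2^{-k}$. Let $N_k$ be the union of these and $N_k'$ its $r$-neighbourhood. By Fubini's theorem and \eqref{est1},
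$$\nu(N_k)\le C\int_{N_k'}\nu_r\le C\|\nu_r\|_p|N_k'|^{1/p'}\le Ck\,2^{k(\gamma-(d-\beta)/p')}.$$
This is summable in $k$, so $\nu(N)=0$.

Suppose now that $\cH^1(N)=0$. Then $w(N)\subset\R$ is a compact null set. Choose continuous functions $g_n$ with $\mathbf 1_{w(N)}\le g_n\le1$ and $\int_\R g_n\to0$, and $\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge\mathbf 1_N$. The functions $\Phi_n=\zeta\int_{-\infty}^wg_n$ tend uniformly to zero and have bounded gradients. Hence $P\Phi_n\to0$ uniformly and $D\Phi_n\to0$ weakly in $L^2$. By \eqref{loc} and \eqref{mlb},
$$\bl(N)\le\langle\lambda,\zeta g_n(w)|Dw|^2\rangle=\langle\lambda,Dw\cdot D\Phi_n\rangle+o(1)\longrightarrow0.\qedhere$$
\end{proof}

\begin{remark}\label{regular}
Let $s<1$, $\bs f=0$ and $f=I_\alpha\mu$ in $\Omega$, where $\mu\in L^t(\R^d)$ for all $1\le t<\infty$. We call such data \emph{regular}. They are bounded and continuous, and they include the restrictions of all functions of $C_c^\infty(\R^d)$. For $\Phi$ as in Lemma \ref{local},
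$$\int\chi f\,P\Phi=\int\mu\Phi-\int(1-\chi)I_\alpha\mu\,P\Phi=\int(\mu+R_1)\Phi,$$
with $R_1$ bounded in $U$. So \eqref{dual} gives bounds independent of $r$, and $\bl\in L^t_{loc}(\Omega)$ for all $t<\infty$.
\end{remark}

\begin{remark}
Since $u$ and $D^su$ are bounded, the general linear operators of \cite{ARS} can be absorbed in $f$ and $\bs f$ if their coefficients are in $L^p$. So \eqref{est1} applies to them.

For $s=1$, $\delta=0$ and $p\ge2$, \eqref{est1} bounds $r\|\nu_r\|_p$ by the $K$-functional of the source for the couple $(W^{-1,p},L^p)$. Thus a source in the Besov space $B^{-\beta}_{p,t}(\R^d)$, $0<\beta<1$, has classical transport densities with $r^\beta\|\nu_r\|_p\in L^t((0,\frac12),dr/r)$.
\end{remark}

\section{Generic uniqueness and singularity}\label{s5}

From now on $0<s<1$ and $\bs f=0$. Let $X_p=L^p(\Omega)$ for $1\le p<\infty$, $X_\infty=C(\overline\Omega)$, and
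$$\fd_*=\max\{1,d-(1-s)p'\}<d.$$
Note that $\fd_*=\fd$ if $p\ge2/(1+s)$, and for all $p$ if $d\le3$. We denote by $\mathcal S(f)$ the set of the transport densities of all the solutions with datum $f$.

\begin{theorem}\label{generic}
Let $\delta\ge0$ and $1\le p\le\infty$. For all $f$ in a residual subset of $X_p$, the set $\mathcal S(f)$ consists of a single measure, which is concentrated on a Borel set of Hausdorff dimension at most $\fd_*$. If $\delta=0$, its support is the whole of $\Omega$.

If $\delta>0$, the set $\{f\in X_p:0\notin\mathcal S(f)\}$ is open, and it contains all large multiples of each $f\in X_p\setminus C^\infty(\Omega)$.
\end{theorem}

We start from regular data, for which the density is given by a plan, and move its mass to a few thin tubes chosen at random. We use two classical facts, in a large ball. First, a vector measure of least mass among those with divergence $-m$, where $m$ is a finite signed measure, is of the form $\int\bs n(x,y)\cH^1|_{[x,y]}\,d\pi$ for an optimal plan $\pi$ from $m_-$ to $m_+$ \cite[Theorem 4.13]{Sa}. Second, if an optimal plan $\pi$ for the cost $|x-y|$ has one absolutely continuous marginal, then $\sigma_\pi$ is absolutely continuous \cite[Theorems 4.14 and 4.16]{Sa}. Every plan in the sense of Section \ref{s2} is optimal, by Kantorovich duality.

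\begin{lemma}\label{structure}
Let $(u,\lambda)$ be a solution for a regular datum and let $\xi\in C_c^\infty(\Omega)$, $0\le\xi\le1$. There is a plan $\pi$, with marginals in $L^t$ for all $t<\infty$, such that $\sigma_\pi=\xi\bl$ and
\begin{equation}\label{str}
\langle\lambda,\xi Dw\cdot D\Phi\rangle=\int\Phi\,dm_\pi\quad\text{for all Lipschitz }\Phi.
\end{equation}
\end{lemma}

\begin{proof}
Let $\supp\xi\subset U\Subset\Omega$. By Remark \ref{regular}, the right-hand side of \eqref{loc} is $\int g\Phi$, where $g$, as well as $\bl$, belongs to $L^t(U)$ for all $t<\infty$.

Suppose $\delta>0$. We show that $\Delta w\in L^t_{loc}(\Omega)$ for $2\le t<\infty$, by a local form of the argument of Br\'ezis and Stampacchia \cite{BS}. The function $w_\eps=(1-\eps\Delta)^{-1}w$ is $1$-Lipschitz. So $z=(w-w_\eps)/\eps=-\Delta w_\eps$ satisfies $\eps|Dz|\le2$ and $\eps Dw\cdot Dz\ge-(1-|Dw|)$. For $\Phi=\xi^t|z|^{t-2}z$ we obtain, with $C$ independent of $\eps$,
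\begin{gather*}
\langle\lambda,Dw\cdot D\Phi\rangle\ge-C\int\bl\,|\xi z|^{t-1},\\
\int Dw\cdot D\Phi=\int z\Phi+\eps\int Dz\cdot D\Phi\ge\int|\xi z|^t-C\int|\xi z|^{t-1}.
\end{gather*}
By \eqref{loc} and H\"older's inequality, $\delta\|\xi z\|_t\le C$. As $\xi$ is arbitrary, the claim follows by letting $\eps\to0$.

Now let $\delta\ge0$, and let $\bs\sigma$ be the vector measure induced on $\Omega$ by $\lambda Dw$, so that $|\bs\sigma|\le\bl$. Using $\xi\Phi$ in \eqref{loc} we get, for all Lipschitz $\Phi$,
$$\langle\lambda,\xi Dw\cdot D\Phi\rangle=\int m\Phi,\qquad m=\xi(g+\delta\Delta w)-\bs\sigma\cdot D\xi\in\bigcap_{t<\infty}L^t.$$
Thus $\int m\Phi=\int\xi\bs\sigma\cdot D\Phi$ for smooth $\Phi$ and, since $\xi\bs\sigma\in L^1$, for Lipschitz $\Phi$. The choice $\Phi=w$ gives $\int\xi\bl=\int mw=\int\xi\bs\sigma\cdot Dw$. Hence $|\xi\bs\sigma|=\xi\bl$, the field $\xi\bs\sigma$ has least mass among those with divergence $-m$, and $w$ is a Kantorovich potential for $m$. The optimal plan $\pi$ which represents $\xi\bs\sigma$ is therefore supported in $\{E=0\}$, and $m_\pi=m$. Finally $|\xi\bs\sigma|\le\sigma_\pi$, and the two measures have the same mass.
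\end{proof}

\begin{lemma}\label{compare}
Let $u\in\K$ and let $K\subset\Omega$ be compact. There is $\Theta\in L^1(\R^d)$ such that, whenever $(u,\lambda_1)$ is a solution for a regular datum $f$ and $\bl_2\in\mathcal S(f)$,
$$|\bl_1-\bl_2|\le(\delta+\|f\|_1)\,\Theta\quad\text{a.e. in }K.$$
\end{lemma}

\begin{proof}
By Proposition \ref{basic}(ii), $\bl_2$ comes from a solution $(u,\lambda_2)$ with the same $u$. Take $U$ from Lemma \ref{nocross}, and let $\pi_1,\pi_2$ be given by Lemma \ref{structure} with $\xi=1$ in $U$. Subtracting the two equations \eqref{loc}, we get $|m_{\pi_1}-m_{\pi_2}|\le C(\delta+\|f\|_1)$ in $U$.

If $w$ is differentiable at $y$, the set $\{z:E(z,y)=0\}$ is a segment $[a(y),y]$, possibly trivial, with direction $Dw(y)$. The map $a$ is Borel, since $\max\{|z-y|:E(z,y)=0\}$ is upper semicontinuous in $y$. For a Borel set $B\subset K^+$, let $\Phi_B(y)=\cH^1(B\cap[a(y),y])$. This bounded function vanishes outside $U$, by \eqref{Kpm}. For $\pi_i$-a.e. $(x,y)$ the function $w$ is differentiable at $x$ and at $y$, so that $a(x)=a(y)$ and $\Phi_B(y)-\Phi_B(x)=\cH^1(B\cap[x,y])$. Therefore $\bl_i(B)=\int\Phi_B\,dm_{\pi_i}$, and
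$$|\bl_1(B)-\bl_2(B)|\le C(\delta+\|f\|_1)\int_U\Phi_B=C(\delta+\|f\|_1)\,\sigma_{\pi_0}(B),$$
where $\pi_0$ is the image of the Lebesgue measure on $U$ under $y\mapsto(a(y),y)$. This plan does not depend on $f$, and its second marginal is absolutely continuous. So $\sigma_{\pi_0}\in L^1$. The set $K^-$ is treated in the same way, using the other end of the rays.
\end{proof}

We write $\cH^\beta_\infty$ for the Hausdorff content.

\begin{lemma}\label{random}
Let $\pi$ be a plan with marginals in $L^t$ for all $t<\infty$. Let $\zeta\in C_c(\Omega)$, $0\le\zeta\le1$, $\fd_*<\beta<d$ and $\eta>0$. There are a plan $\pi'$, with bounded density with respect to $\pi$, and an open set $O$ such that
$$\|I_\alpha(m_{\pi'}-m_\pi)\|_{X_p}<\eta,\qquad\cH^\beta_\infty(O)<\eta,\qquad\int_O\zeta\,d\sigma_{\pi'}>\int\zeta\,d\sigma_\pi-\eta.$$
\end{lemma}

\begin{proof}
Choose $\ell>0$ such that the segments shorter than $3\ell$ contribute less than $\eta/2$ to the mass of $\sigma_\pi$, and let $\Gamma=\{(x,y)\in\supp\pi:|y-x|\ge3\ell\}$. In this proof the constants do not depend on the small parameter $\rho>0$.

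\emph{Step 1: tubes.} We recall the Lipschitz estimate for the directions of rays \cite{EG,CFM}. If $z,\tilde z$ lie in the middle thirds of two segments of $\Gamma$, with directions $e,\tilde e$, then
\begin{align*}
4\ell&=w(z+\ell e)-w(\tilde z-\ell\tilde e)+w(\tilde z+\ell\tilde e)-w(z-\ell e)\\
&\le2\big(|z-\tilde z|^2+\ell^2|e+\tilde e|^2\big)^{1/2},
\end{align*}
that is, $\ell|e-\tilde e|\le|z-\tilde z|$. Each middle third meets one of finitely many fixed hyperplanes parallel to the coordinate ones. Hence it meets one of $C\rho^{1-d}$ fixed closed balls of radius $\rho$. Grouping the segments according to the first such ball, we partition $\Gamma$ into at most $C\rho^{1-d}$ Borel sets $\Gamma_i$. The segments of $\Gamma_i$ lie in an open cylinder $Z_i$ of radius $C\rho$ and length $C$.

Let $\pi_i=\pi|_{\Gamma_i}$, $m_i=m_{\pi_i}$, and let $m^*$ be the sum of the marginals of $\pi$. Then $m_i$ vanishes outside $Z_i$ and $\sum_i|m_i|\le m^*$. Fix
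$$d-\beta<\kappa<\kappa_1<\kappa_2<\min\{\alpha p',d-1\}.$$
For $0<k<d-1$ we have $\int_{Z_i}|x-y|^{k-d}dy\le C\rho^k$ for all $x$. Since $m^*\in L^t$ for large $t$, H\"older's inequality gives
\begin{equation}\label{thin}
\int_{Z_i}m^*(y)|x-y|^{\kappa_2-d}\,dy+\int_{Z_i}m^*\le C\rho^{\kappa_1}.
\end{equation}
Call $n\in(1,\infty)$ admissible if $\kappa_2<\alpha n'$, and then define $b>0$ by $\alpha=\kappa_2/n'+b/n$. By H\"older's inequality and \eqref{thin}, for $x$ in a bounded set,
\begin{equation}\label{sum}
\sum_i|I_\alpha m_i(x)|^n\le C\rho^{\kappa_1(n-1)}\sum_i\int|m_i(y)||x-y|^{b-d}dy\le C\rho^{\kappa_1(n-1)}.
\end{equation}

\emph{Step 2: selection.} Let $Y_i$ be independent random variables, equal to $\rho^{-\kappa}$ with probability $\rho^\kappa$ and to $0$ otherwise. Set
$$\pi'=\pi+\sum_i(Y_i-1)\pi_i,\qquad O=\bigcup_{Y_i\ne0}Z_i,\qquad F=I_\alpha(m_{\pi'}-m_\pi)=\sum_i(Y_i-1)I_\alpha m_i.$$
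We show that each of the three inequalities holds with probability tending to $1$ as $\rho\to0$. First, $\mathbb E\,\cH^\beta_\infty(O)\le C\rho^{\kappa+\beta-d}\to0$. Next, $\int_O\zeta\,d\sigma_{\pi'}\ge\sum_iY_ic_i$, where $c_i=\int\zeta\,d\sigma_{\pi_i}\le C\rho^{\kappa_1}$ by \eqref{thin}. This sum has mean at least $\int\zeta\,d\sigma_\pi-\eta/2$ and variance at most $C\rho^{\kappa_1-\kappa}$.

For independent centred variables $F_i$, the moment $\mathbb E|\sum F_i|^n$ is at most $2\sum\mathbb E|F_i|^n$ if $n\le2$ \cite{BE}, and at most $C_n\big(\sum\mathbb E|F_i|^n+(\sum\mathbb EF_i^2)^{n/2}\big)$ if $n\ge2$ \cite{Ro}. We have $\mathbb E|Y_i-1|^n\le2\rho^{-\kappa(n-1)}$, and $2$ is admissible whenever some $n\ge2$ is. So \eqref{sum} gives, for admissible $n$ and uniformly on bounded sets,
\begin{equation}\label{moment}
\mathbb E|F(x)|^n\le C_n\rho^{(\kappa_1-\kappa)\min\{n-1,n/2\}}.
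\end{equation}
If $1<p<\infty$ we take $n=p$, and if $p=1$ we take $n$ close to $1$. In both cases $\mathbb E\|F\|_{X_p}\to0$.

If $p=\infty$, then $\kappa<\alpha$ and every $n$ is admissible. Since $|m_{\pi'}-m_\pi|\le\rho^{-\kappa}m^*$ and $m^*\in L^{2d/\alpha}$, the $C^{0,\alpha/2}$ seminorm of $F$ is at most $C\rho^{-\kappa}$. Comparing $F$ with its averages on balls of radius $\rho^2$,
$$\|F\|_{C(\overline\Omega)}\le C\rho^{\alpha-\kappa}+C\rho^{-2d/n}\|F\|_{L^n(B)},$$
for a fixed large ball $B$. By \eqref{moment}, the expectation tends to zero if $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For $\zeta,\beta,\eta$ as in Lemma \ref{random}, let $\mathcal G(\zeta,\beta,\eta)$ be the set of the $f\in X_p$ for which there is an open set $O$ with $\cH^\beta_\infty(O)<\eta$ and
\begin{equation}\label{G}
\int\zeta\,d\nu_1-\int_O\zeta\,d\nu_2<\eta,\qquad\forall\nu_1,\nu_2\in\mathcal S(f).
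\end{equation}
The left-hand side is weakly$^*$ upper semicontinuous in $(\nu_1,\nu_2)$. So $\mathcal G(\zeta,\beta,\eta)$ is open, by Proposition \ref{basic}(iii).

To see that it is dense, let $f_0$ be regular. By the same proposition there is a solution $(u,\lambda)$ for $f_0$ which maximises $\int\zeta\,d\bl$. Calling this maximum $M_0$, we also have $\int\zeta\,d\nu_1<M_0+\eta/2$ for all $\nu_1\in\mathcal S(f)$ and all $f$ close to $f_0$. Let $\xi=1$ on $K=\supp\zeta$, and let $\pi$ be given by Lemma \ref{structure}. Take $\pi'$ and $O$ from Lemma \ref{random}, with a small $\eta'<\eta$ in place of $\eta$, and put
$$\lambda'=(1-\xi)\lambda+\sigma_{\pi'},\qquad f=f_0+I_\alpha(m_{\pi'}-m_\pi).$$
The datum $f$ is regular and $\|f-f_0\|_{X_p}<\eta'$. By \eqref{plan} and \eqref{str}, applied to $\Phi=I_\alpha v$ with $v\in\Lambda_0^{s,\infty}(\Omega)$, the pair $(u,\lambda')$ is a solution for $f$. By Lemma \ref{compare}, every $\nu_2\in\mathcal S(f)$ satisfies
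$$\int_O\zeta\,d\nu_2\ge M_0-\eta'-(\delta+\|f\|_1)\int_O\Theta.$$
Here $\Theta$ does not depend on $\eta'$, and $|O|\le C(\eta')^{d/\beta}$. So \eqref{G} holds for all small $\eta'$. As regular data are dense in $X_p$, so is $\mathcal G(\zeta,\beta,\eta)$.

Let $f$ belong to $\mathcal G(\zeta,\beta,2^{-n})$ for all $n$, all rational $\beta\in(\fd_*,d)$ and all $\zeta$ in a countable uniformly dense family. By \eqref{G}, $\int\zeta\,d\nu_1\le\int\zeta\,d\nu_2$ for all $\nu_1,\nu_2\in\mathcal S(f)$. Hence $\mathcal S(f)$ has a single element $\nu$. For fixed $\zeta$ and $\beta$, the corresponding sets $O_n$ satisfy $\int_{\Omega\setminus O_n}\zeta\,d\nu<2^{-n}$. So $\zeta\nu$ is concentrated on $\liminf_nO_n$, which is $\cH^\beta$-null. Taking the union over $\zeta$ and then the intersection over $\beta$, we obtain a set of dimension at most $\fd_*$ which carries $\nu$.

Let $\delta=0$. If a transport density vanishes in a ball $U\Subset\Omega$, then \eqref{loc} shows that $P(\chi f)$ is smooth in $U$. By elliptic regularity, so is $f$. The elements of $X_p$ which are smooth in some ball form a meagre set, and this proves the assertion on the support.

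Let $\delta>0$. The openness of $\{f:0\notin\mathcal S(f)\}$ follows from Proposition \ref{basic}(iii). If $0\in\mathcal S(t_nf)$ with $t_n\to\infty$, then $0$ is a transport density for the data $\delta/t_n$ and $f$, hence also for the data $0$ and $f$. As we just saw, this implies $f\in C^\infty(\Omega)$.
\end{proof}

\begin{remark}
For the generic data of Theorem \ref{generic}, a function $\varphi\in L^1(\Omega)$ with $0\le\varphi\le\lambda$ must vanish. So every multiplier is purely finitely additive in $\Omega$. If $\fd_*=\fd$ and $\bl\ne0$, then by Corollary \ref{dim} the dimension of $\bl$ is exactly $\fd$.
\end{remark}

\section{Concentration and non-uniqueness for small $p$}\label{s6}

When $sp<1$, a flux can be interrupted on a thin slab at a small cost in $L^p$. This allows the rays to turn, and leads to the second value of $\gamma$ in \eqref{i4}.

\begin{theorem}\label{lens}
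Let $\delta=0$, $1\le p<2/(1+s)$ and $\fd(s,p)<\beta<d$. There are $f\in L^p(\Omega)$ and $\bl\in\mathcal S(f)$ such that $\bl(N)>0$ for a compact set $N$ of Hausdorff dimension $\beta$.
\end{theorem}

\begin{theorem}\label{nonunique}
For every $\delta\ge0$ there is $f\in\bigcap_{p<1/s}L^p(\Omega)$ with two solutions $(u,\lambda_+)$ and $(u,\lambda_-)$, where $\lambda_+\neq\lambda_-$ are bounded functions with compact support in $\Omega$.
\end{theorem}

We assume $0\in\Omega$. Both proofs use the following observation. Let $\bs V\in(L^1\cap L^\infty)(\R^d)^d$. By \eqref{sing}, Fubini's theorem and density, if the last integral below is finite there is $f\in L^p$ such that
\begin{equation}\label{div}
\int\bs V\cdot D^sv=\int fv\quad\forall v\in\Lambda_0^{s,\infty}(\Omega),\qquad\|f\|_p\le C\int\|\Delta_h\bs V\|_p\frac{dh}{|h|^{d+s}}.
\end{equation}
We also need to know that the exterior condition does not restrict the local shape of $w$.

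\begin{lemma}\label{transplant}
There is $\varrho>0$ such that, for every $1$-Lipschitz function $w_0$ in $\R^d$, some $u\in\K$ satisfies $D^su=Dw_0$ in $B(0,\varrho)\Subset\Omega$. If $w_0$ is a difference of convex functions, then $D^su\in BV(\R^d)^d$.
\end{lemma}

\begin{proof}
Fix a ball $U\Subset\Omega$ centred at $0$, and $\chi$ and $\mathcal R$ as in \eqref{kernel}. Then $\|\mathcal R\Phi\|_{W^{1,\infty}}\le C\|\Phi\|_1$. Assume $w_0(0)=0$ and $B(0,3\varrho)\subset U$, and let
$$w_1=\max\{-c,\min\{w_0,c\}\},\qquad c(x)=(2\varrho-|x|)_+.$$
This function is $1$-Lipschitz, equals $w_0$ in $B(0,\varrho)$ and vanishes outside $B(0,2\varrho)$. Take $\zeta\in C_c^\infty(B(0,3\varrho))$, $0\le\zeta\le1$, equal to $1$ in $B(0,2\varrho)$ and with $|D\zeta|\le2/\varrho$. For small $\varrho$, the map $\Phi\mapsto w_1-\zeta\mathcal R\Phi$ is a contraction of $L^1(U)$. Its fixed point is Lipschitz and satisfies $\|\Phi\|_1\le C\varrho^{d+1}$. For $u=\chi P\Phi$ we have
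$$I_\alpha u=\Phi+\mathcal R\Phi=w_1+(1-\zeta)\mathcal R\Phi.$$
So $D^su=Dw_1$ in $B(0,2\varrho)$ and $|D^su|\le C\varrho^d\le1$ elsewhere. The gradient of the last term is in $W^{1,1}$, and $w_1$ is a difference of convex functions if $w_0$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lens}]
Let $\kappa=d-\beta$. Then $0<\kappa<d-1$, $\kappa/p'<2/p-2s$ and $sp<1$. We write $x=(t,y)\in\R\times\R^{d-1}$.

Define $a\in(0,\frac12)$ by $(2a)^{d-1}=a^\kappa$. Let $C_0=[0,1]$, and obtain $C_{k+1}$ by keeping the two end subintervals of length $a^{k+1}$ of each interval of $C_k$. Let $Q_k=C_k^{d-1}$, let $Y_k$ be the set of the vertices of its cubes, and let $\nu^k$ be the uniform probability on $Q_k$, whose density is $a^{-\kappa k}$. The set $Q=\bigcap_kQ_k$ has dimension $d-1-\kappa$. If $y^*$ denotes the point of $Y_k$ nearest to $y$, the map $y\mapsto y^*+2a(y-y^*)$ sends $\nu^k$ to $\nu^{k+1}$. Set
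$$L_k=\frac1{(k+1)^2},\qquad\ell_k=\frac{d\,a^{2k-1}}{L_k},\qquad t_k=-1-\sum_{i\ge k}(L_i+\ell_i),\qquad\widehat t_k=t_k+\frac{L_k}{1-2a}.$$
The sequence $\ell_k$ is decreasing. We call $\{t_k\le t\le t_k+L_k\}$ the $k$-th layer, and $\{t_k+L_k<t<t_{k+1}\}$, which has thickness $\ell_k$, the $k$-th gap.

Fix $n\ge1$ and let $b_k=\sum_{k\le i<n}\ell_i$. In the $k$-th layer, $k<n$, define
$$w_0(t,y)=b_k+\widehat t_k-\Big((\widehat t_k-t)^2+\min\{\dist(y,Y_k),\sqrt d\,a^k\}^2\Big)^{1/2}.$$
This function is $1$-Lipschitz in the layer. As $\widehat t_k-t\ge2aL_k$, it satisfies $b_{k+1}\le w_0-t\le b_k$ there. It increases at unit rate along the segment from $(t_k,y)$ to $(t_k+L_k,y^*+2a(y-y^*))$, $y\in Q_k$, because this segment points to $(\widehat t_k,y^*)$. In the central layer $\{|t|\le|t_n|\}$, to which we give the index $n$, let $w_0=t$. If $x$ and $\tilde x$ lie in layers of indices $k<j\le n$, then
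$$0\le(w_0(x)-t)-(w_0(\tilde x)-\tilde t)\le\ell_k+\dots+\ell_j\le2(\tilde t-t),$$
so $|w_0(\tilde x)-w_0(x)|\le\tilde t-t$. In particular $|w_0|\le|t|$. Hence $w_0$ remains $1$-Lipschitz after odd reflection in $t$, and we extend it to a $1$-Lipschitz function in $\R^d$.

Let $\pi_n$ be the plan formed by the above segments, with $y$ distributed according to $\nu^k$ in the $k$-th layer, by their reflections oriented towards increasing $t$, and by the segments $[t_n,-t_n]\times\{y\}$, with $y$ distributed according to $\nu^n$. Then $\sigma_{\pi_n}$ is a bounded function, and for Lipschitz $\Phi$
\begin{equation}\label{telescope}
\int\Phi\,dm_{\pi_n}=\int\big(\Phi(-t_0,y)-\Phi(t_0,y)\big)\,d\nu^0(y)-\sum_{k<n}\int V_k\,\partial_t\Phi.
\end{equation}
Here $V_k$ equals $a^{-\kappa(k+1)}\mathbf 1_{Q_{k+1}}(y)$ in the $k$-th gap and in its reflection, and vanishes elsewhere. All the segments lie in a bounded set independent of $n$. After a fixed dilation, which we omit from the notation, we may assume that this set is compactly contained in $B(0,\varrho)$. Let $u_n$ correspond to $w_0$ by Lemma \ref{transplant}.

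Take $\Phi=I_\alpha v$ in \eqref{telescope}. The first term on the right is $\int f^*v$, where $|f^*|\le C(|t-t_0|^{-s}+|t+t_0|^{-s})$, so $f^*\in L^p(\Omega)$. The function $V_k$ is constant on a union of boxes whose sides are at least $\ell_k/C$, and $\int V_k=2\ell_k$. Hence $\|\Delta_hV_k\|_p^p\le Ca^{-\kappa k(p-1)}\min\{|h|,\ell_k\}$. By \eqref{div}, $\int V_k\partial_t\Phi=\int g_kv$ with
$$\|g_k\|_p\le Ca^{-\kappa k/p'}\ell_k^{1/p-s}\le C(k+1)^2a^{k(2/p-2s-\kappa/p')},$$
which is summable. By \eqref{plan}, $(u_n,\sigma_{\pi_n})$ is a solution for $f_n=f^*-\sum_{k<n}g_k$, and $f_n$ converges in $L^p(\Omega)$ to some $f$. By Proposition \ref{basic}(iii), a subsequence of $\sigma_{\pi_n}$ converges to some $\bl\in\mathcal S(f)$. Since $\sigma_{\pi_n}=dt\otimes\nu^n$ for $|t|\le1$, this measure charges $N=[-1,1]\times Q$, whose dimension is $d-\kappa=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
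Write $x=(x_1,x_2,x'')$, and let $u$ correspond by Lemma \ref{transplant} to $w_0=(|x_1|-|x_2|)/\sqrt2$. Let $\varphi\ge0$ be a smooth function in $\R^{d-1}$, with $\varphi(0)>0$ and with small support, and set
$$\lambda_\pm(x)=\varphi(|x_1|+|x_2|,x'')\big(1\pm\sgn(x_1x_2)\big).$$
Both functions satisfy \eqref{mlb}. With $F(x)=-\int_{|x_1|+|x_2|}^\infty\varphi(t,x'')\,dt$, the field
$$(\lambda_+-\lambda_-)D^su=\sqrt2\,(\partial_2F,-\partial_1F,0)$$
is bounded, compactly supported and divergence free. So it is orthogonal to $D^sv=D(I_\alpha v)$ for all $v\in\Lambda_0^{s,\infty}(\Omega)$. The field $\bs V=(\delta+\lambda_+)D^su$ is bounded and of bounded variation, whence $\|\Delta_h\bs V\|_p\le C\min\{1,|h|\}^{1/p}$. Thus \eqref{div} provides a function $f$, lying in $L^p$ for all $p<1/s$, for which both pairs satisfy \eqref{mla}.
\end{proof}

\begin{remark}
By Theorems \ref{generic} and \ref{lens}, the number $\fd(s,p)$ in Corollary \ref{dim} cannot be increased, for any $d\ge2$, $0<s<1$ and $1\le p\le\infty$. By the proof of that corollary, the exponent $\gamma$ in \eqref{est1} cannot be decreased whenever $\gamma p'\le d-1$. In particular, if $d\ge4$, the estimate \eqref{est2} is false for $\frac{d-1}{d-2+s}<p<\frac2{1+s}$.
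\end{remark}

\end{document}
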